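\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OCC}[2]{\mathrm{OddCut}_{#1}(#2)}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}

\title{The second-order term in the growth constant of odd cutsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An odd cutset is a finite connected subset of $\Z^d$ whose complement is connected and whose boundary vertices are all odd. Feldheim and Spinka proved that the number of odd cutsets containing the origin and having $n$ boundary edges grows like $\mu(d)^{n/2d}$, where $\mu(d)\to2$ as $d\to\infty$. They asked for the asymptotics of the next term, and in particular whether it is polynomially or exponentially small. We answer this question by showing that $\mu(d)=2+24\cdot4^{-d}+O(d^4\,16^{-d})$.
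\end{abstract}

\maketitle

\section{Introduction and results}

We regard $\Z^d$ as a graph in which two vertices are joined when their $\ell^1$-distance is one, and call a vertex \emph{even} or \emph{odd} according to the parity of the sum of its coordinates. A finite non-empty set $S\subset\Z^d$ is a \emph{cutset} if $S$ and its complement both induce connected subgraphs. Its \emph{boundary edges} are the edges between $S$ and its complement, and $S$ is \emph{odd} if every boundary edge has its odd endpoint in $S$. The number of boundary edges is then divisible by $2d$. Let $\OCC{n}{d}$ count the odd cutsets in $\Z^d$ that contain the origin and have exactly $n$ boundary edges.

Feldheim and Spinka~\cite[Theorem~1.1]{FS} proved that, for $d\ge2$ and all large multiples $n$ of $2d$,
\begin{equation}\label{eq:FS}
2^{\frac n{2d}\left(1+4^{-d}\right)}\le\OCC nd\le2^{\frac n{2d}\left(1+\frac{C\log^{3/2}d}{\sqrt d}\right)}.
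\end{equation}
We sharpen both inequalities so that their second-order terms agree. Throughout, $\log$ is the natural logarithm.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $d\ge2$ and $n$ is a multiple of $2d$ which is large enough in terms of $d$, then
\[
2^{\frac n{2d}\left(1+\frac{12}{\log2}4^{-d}-Cd^4 16^{-d}\right)}\le\OCC nd\le2^{\frac n{2d}\left(1+\frac{12}{\log2}4^{-d}+Cd^2 16^{-d}\right)}.
\]
\end{thm}

By~\cite[Theorem~1.2]{FS}, the \emph{growth constant}
\begin{equation}\label{eq:mu}
\mu(d):=\lim_{k\to\infty}\OCC{2dk}d^{1/k}
\end{equation}
exists for every $d\ge2$. The first open problem in~\cite{FS} is to find the asymptotics of $\lambda(d):=\log_2\mu(d)-1$, and in particular to decide whether its decay is exponential or polynomial. Theorem~\ref{thm:main} solves this problem.

\begin{cor}\label{cor:mu}
As $d\to\infty$,
\[
\mu(d)=2+24\cdot4^{-d}+O(d^4 16^{-d})\qquad\text{and}\qquad\lambda(d)\sim\frac{12}{\log2}\cdot4^{-d}.
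\]
\end{cor}

The lower bound comes from decorating the two large faces of a slab. A flat face carries one binary choice for every $2d$ boundary edges, which explains the leading term. It also admits four kinds of point defects, of relative weights $4,4,2,2$ in units of $4^{-d}$. Their sum is the constant $12$. The construction in~\cite{FS} uses one of the first two kinds. The last two kinds create overhangs, so the constant cannot be obtained from height functions over the face alone.

Most of the paper concerns the upper bound. In~\cite{FS}, one first describes the cutset approximately, at a cost of about $d^{-1/2}$ bits for every $2d$ boundary edges. This cost is paid along the whole boundary, and it is the source of the polynomial term in~\eqref{eq:FS}. We arrange to pay it only where the boundary fails to be flat. To this end we view an odd cutset as a maximal independent set, and we approximate it by a set inducing a subgraph of maximum degree at most one, which we call a \emph{frame}. A single integer $m$, the \emph{deficit}, measures how far a frame is from being flat. We show that a frame of deficit $m$ approximates about $2^{-m}$ times the claimed number of cutsets, or fewer, whereas the number of frames of deficit $m$ that we need is at most about $1.8^m$.

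\subsection{Discussion}

Without the parity condition, the number of cutsets is $d^{\Theta(n/d)}$, by results of Lebowitz--Mazel~\cite{LM} and Balister--Bollob\'as~\cite{BB}. Odd cutsets serve as contours in models with hard constraints, for instance in the work of Galvin--Kahn~\cite{GK} and Peled--Samotij~\cite{PS} on the hard-core model and of Peled~\cite{Peled} on height functions. Peled asked whether odd cutsets are much rarer than general ones, and~\eqref{eq:FS} gave a positive answer. To our knowledge, neither bound in~\eqref{eq:FS} has been improved before. The recent work of Hadas and Peled~\cite{HP}, which locates the critical fugacity of the hard-core model up to a logarithmic factor, proceeds by entropy and reflection positivity rather than by counting odd cutsets.

Our proof draws on several earlier ideas. The division into constructing approximations and counting the sets with a given approximation is due to Sapozhenko~\cite{Sap}, and Lemma~\ref{lem:smoothing} below adapts the construction of separating sets in~\cite{GK,FS}. The principle that many maximal independent sets can only come from a large induced matching is exact in the theorem of Hujter and Tuza~\cite{HT}. It was made stable by Kahn and Park~\cite{KP1}, who used it to count the maximal independent sets of the hypercube~\cite{KP2}. Our frames play the role of their induced matchings, and the procedure in Section~\ref{sec:refine} is a variant of their algorithm, itself in the tradition of Kleitman--Winston~\cite{KW} and Sapozhenko. The recovery of a function of low sensitivity by majority votes, used in Lemma~\ref{lem:decoding}, follows Gopalan, Nisan, Servedio, Talwar and Wigderson~\cite{GNSTW}. Treating small defects as a gas of polymers is standard; see, e.g., Jenssen--Perkins~\cite{JP}.

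The main difference from the hypercube is that there is no single matching to compare with. The boundary of a cutset may consist of many flat pieces, in unknown positions and directions. The new ingredients that deal with this are a variational choice of frame, which leaves no small defects (Lemma~\ref{lem:density}), and an approximate description of this frame whose length is a small fraction of the size of its defects, up to a negligible term (Lemma~\ref{lem:containers}).

\subsection{Open problems}

We expect that $\mu(d)$ has an asymptotic expansion in powers of $4^{-d}$ whose coefficients are polynomials in $d$. Is this so, and does the coefficient of $16^{-d}$ have degree two?

Peled's question~\cite{Peled} of whether a typical odd cutset contains a macroscopic cube remains open. Our bounds are attained by locally flat boundaries, but they do not reveal how the flat pieces are arranged on large scales.

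\subsection{Notation}

We write $\Even$ and $\Odd$ for the two parity classes, $\dist$ for the graph-distance, $B(x,r)$ for the closed ball of radius $r$ around $x$, and $e_1,\dots,e_d$ for the standard basis. For $U\subset\Z^d$, let $N_t(U)$ be the set of vertices with at least $t$ neighbors in $U$, and put $N(U):=N_1(U)$ and $U^+:=U\cup N(U)$. The set of edges with both endpoints in $U$ is $E(U)$, and the set of edges with exactly one endpoint in $U$ is $\partial U$.

A set is \emph{$r$-connected} if it becomes connected when any two of its vertices at distance at most $r$ are joined. The \emph{$r$-components} of a set are its maximal $r$-connected subsets. A \emph{$3$-path} is the vertex set of a path with three vertices, and a \emph{square} is the vertex set of a four-cycle. We often use that two distinct vertices have at most two common neighbors, and that, for real $0<s\le N$, a set of size at most $N$ has at most $(eN/s)^s$ subsets of size at most $s$.

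Finally, $\cC_n$ is the collection of cutsets counted by $\OCC nd$, and
\[
\eps:=4^{-d}.
\]

\textbf{Policy regarding constants.} The letters $C$ and $c$ stand for positive absolute constants, not necessarily the same at each occurrence. In any bounded range of dimensions, Theorem~\ref{thm:main} follows from~\eqref{eq:FS} by enlarging $C$. We therefore assume from now on that $d$ exceeds a sufficiently large absolute constant.

\subsection{Odd sets and independent sets}

Call $U\subset\Z^d$ \emph{tame} if $U\sd\Odd$ is finite. The \emph{deficit} of a tame set is
\[
m(U):=|\Odd\setminus U|-|\Even\cap U|.
\]
Thus $m(U)-m(V)=|V\setminus U|-|U\setminus V|$ for tame $U$ and $V$. The deficit can also be computed from edges or from squares.

\begin{lemma}\label{lem:deficit}
If $U$ is tame, then
\[
|E(U^c)|-|E(U)|=2d\cdot m(U)\qquad\text{and}\qquad\sum_{\text{squares }Q}\big(2-|U\cap Q|\big)=2d(d-1)\cdot m(U).
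\]
\end{lemma}

\begin{proof}
The function $\mathbf 1_{\Odd}-\mathbf 1_U$ has finite support and total sum $m(U)$. Its sum over an edge $f$ is $1-|U\cap f|$, and its sum over a square $Q$ is $2-|U\cap Q|$. Every vertex lies in $2d$ edges and in $2d(d-1)$ squares.
\end{proof}

For $S\in\cC_n$, define
\[
I(S):=S\sd\Odd=(\Even\cap S)\cup(\Odd\setminus S).
\]

\begin{lemma}\label{lem:mis}
Let $S\in\cC_n$. Then $I:=I(S)$ is a tame maximal independent set with $E(I^c)=\partial S$ and $m(I)=n/2d$. Each of $\Even\cap I$ and $\Odd\cap I$ is $2$-connected and has at least $n/4d^2$ elements.
\end{lemma}

\begin{proof}
Oddness of $S$ says exactly that $I$ is independent, and it gives $E(I^c)=\partial S$. Hence $m(I)=n/2d$ by Lemma~\ref{lem:deficit}. The sets $S$ and $S^c$ are connected, and neither is a singleton, since $S$ contains the neighbors of the origin. So every odd vertex of $S$ has a neighbor in $S$, and every even vertex of $S^c$ has a neighbor in $S^c$. This means that $I$ is maximal. As parities alternate along paths, $\Even\cap S$ and $\Odd\setminus S$ are $2$-connected. The latter set is infinite, and $n\le2d|\Odd\cap S|\le4d^2|\Even\cap S|$.
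\end{proof}

\subsection{Organization}

Section~\ref{sec:lower} contains the lower bound. In Section~\ref{sec:upper} we define frames and reduce the upper bound to two propositions. These are proved in Sections~\ref{sec:counting} and~\ref{sec:frames}.

\section{The lower bound}\label{sec:lower}

Write $\mu:=\mu(d)$. In view of~\eqref{eq:mu}, it suffices to prove that
\begin{equation}\label{eq:lower}
\log\mu\ge\log2+12\eps-Cd^4\eps^2.
\end{equation}
We may assume that $\mu\le2(1+12\eps)$, as otherwise~\eqref{eq:lower} holds. Then
\begin{equation}\label{eq:mu-power}
\mu^{-(2d-2)}\ge4\eps(1-24d\eps).
\end{equation}

We write a vertex of $\Z^d$ as $(x,h)$, with \emph{site} $x\in\Z^{d-1}$ and \emph{height} $h\in\Z$. Intervals are intervals of integers. Let $\ell$ be a large even integer, and set
\[
\Lambda_0:=[-1,\ell]^{d-1},\qquad\Lambda_1:=[0,\ell-1]^{d-1},\qquad\Lambda_2:=[2,\ell-3]^{d-1}.
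\]
We start from the odd set $S_0:=\big(\Even\cap(\Lambda_0\times[-10,0])\big)^+$. Over a site of $\Lambda_0$, it occupies the heights $[-11,1]$ if the site is even and $[-10,0]$ if it is odd. Its other vertices are odd and adjacent to $(\Lambda_0\setminus\Lambda_1)\times[-10,0]$. Thus
\[
k_0:=|\Odd\cap S_0|-|\Even\cap S_0|
\]
is at least $\ell^{d-1}$ and is asymptotic to $\ell^{d-1}$ as $\ell\to\infty$.

Call $X\subset\Lambda_2$ \emph{sparse} if its sites are at mutual distance at least $5$. A \emph{decoration} consists of a sign $\sigma(x)\in\{+,-\}$ for each odd site $x\in\Lambda_1$ and a sparse set $X$ of \emph{marked} sites, subject to two conditions.
\begin{enumerate}
\item[(i)] If $x\in X$ is even, then all neighbors of $x$ have the same sign. We denote it by $\sigma(x)$.
\item[(ii)] If $x\in X$ is odd, then every neighbor of $x$ has neighbors of both signs.
\end{enumerate}
A decoration modifies the top face of $S_0$ as follows. First, add $(x,1)^+$ for each odd site $x$ of sign $+$. Next, for each even $x\in X$, add $(x,2)^+$ if $\sigma(x)=+$ and remove $(x,1)^+$ if $\sigma(x)=-$. Finally, for each odd $x\in X$, add $(x,3)^+$ if $\sigma(x)=+$ and remove $(x,0)^+$ if $\sigma(x)=-$. Each operation adds $v^+$ for an even vertex $v$ or removes $v^+$ for an odd vertex $v$, so the set remains odd. Only heights $h\ge-1$ over $\Lambda_1$ are affected. The occupied heights $h\ge-2$ over each site of $\Lambda_1$ are as follows.
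\[
\begin{array}{l|c|c}
\text{site}&\sigma(x)=+&\sigma(x)=-\\\hline
\text{odd unmarked }x&[-2,2]&[-2,0]\\
\text{even marked }x&[-2,3]&[-2,-1]\\
\text{odd marked }x&[-2,4]&\{-2\}\\
\text{neighbor of an odd marked }x&[-2,1]\cup\{3\}&[-2,-1]\cup\{1\}\\\hline
\text{any other even site}&\multicolumn{2}{c}{[-2,1]}
\end{array}
\]
In particular, the decoration can be read off from the set. We apply a second decoration to the bottom face by means of the parity-preserving reflection $h\mapsto-10-h$, and call the result $S$.

Let us check that $S$ is a cutset. It contains the box $\Lambda_0\times[-8,-2]$. Over sites outside $\Lambda_0$, the vertices of $S$ are attached to unchanged columns, and the other vertices can escape to infinity horizontally. Over $\Lambda_0$, vertical segments join the vertices of $S$ to the box and the other vertices to infinity, with exceptions only in the fourth row of the table. So let $y$ be a neighbor of an odd marked site $x$. By (ii), $y$ has a neighbor $x'$ whose sign is opposite to that of $x$, and $x'$ is unmarked since $X$ is sparse. If $\sigma(x)=+$, the exceptional vertices $(y,3)\in S$ and $(y,2)\notin S$ are adjacent to $(x,3)\in S$ and $(x',2)\notin S$, respectively. If $\sigma(x)=-$, the exceptional vertices $(y,1)\in S$ and $(y,0)\notin S$ are adjacent to $(x',1)\in S$ and $(x,0)\notin S$, respectively. Hence $S$ and $S^c$ are connected, and $S+4e_d$ is an odd cutset containing the origin.

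The table shows that the excess of odd over even vertices in a column changes only in the fourth row, where it increases by one. So if the two decorations have $b$ and $b'$ odd marked sites, Lemma~\ref{lem:mis} gives
\[
|\partial S|/2d=k_0+(2d-2)(b+b')\in[k_0,2dk_0].
\]
Let $\Xi$ be the sum of $\mu^{-(2d-2)b}$ over all decorations. By~\eqref{eq:mu}, as $\ell\to\infty$,
\begin{equation}\label{eq:Xi-upper}
\mu^{-k_0}\,\Xi^2\le\sum_{k=k_0}^{2dk_0}\OCC{2dk}d\,\mu^{-k}=e^{o(k_0)}.
\end{equation}

It remains to estimate $\Xi$. Fix a sparse set $X$ and choose the signs uniformly at random. The conditions at distinct marked sites involve disjoint sets of signs. Condition (i) has probability $2^{-(2d-3)}=8\eps$, and condition (ii) has probability at least $1-(2d-2)\cdot8\eps$. Put $w_x:=8\eps$ for even $x$ and $w_x:=4\eps(1-40d\eps)$ for odd $x$. Using~\eqref{eq:mu-power}, we get
\[
\Xi\ge2^{\ell^{d-1}/2}\,\Theta(\Lambda_2),\qquad\text{where}\qquad\Theta(V):=\sum_{X\subset V\text{ sparse}}\ \prod_{x\in X}w_x.
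\]
For $V\subset\Lambda_2$ and $x\in\Lambda_2\setminus V$, we have $\Theta(V\cup\{x\})=\Theta(V)+w_x\Theta(V')$, where $V'$ is obtained from $V$ by deleting the at most $Cd^4$ sites within distance $4$ of $x$. This identity shows first that adding one site multiplies $\Theta$ by at most $1+8\eps$, and then that
\[
\Theta(V\cup\{x\})\ge\Theta(V)\big(1+w_x(1+8\eps)^{-Cd^4}\big)\ge\Theta(V)\exp(w_x-Cd^4\eps^2).
\]
Half of the sites of $\Lambda_2$ are even. Adding them all one at a time, we obtain
\[
2\log\Xi\ge\ell^{d-1}\log2+(\ell-4)^{d-1}(12\eps-Cd^4\eps^2).
\]
Substituting this in~\eqref{eq:Xi-upper} and letting $\ell\to\infty$ proves~\eqref{eq:lower}. \qed

\section{The upper bound}\label{sec:upper}

The upper bound in Theorem~\ref{thm:main} is a consequence of the following estimate, which is explicit in $n$.

\begin{thm}\label{thm:upper}
If $d$ is sufficiently large and $n\ge4d^3$ is a multiple of $2d$, then
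\[
\OCC nd\le Cn^2\Big(2\exp\big(12\eps+Cd^2\eps^2\big)\Big)^{n/2d}.
\]
\end{thm}

For the rest of the paper we fix such an $n$ and write $k:=n/2d$.

A \emph{frame} is a tame set which contains no $3$-path, that is, which induces a subgraph of maximum degree at most one. (Sets with the latter property are also known as dissociation sets.) A frame $J$ has at most two vertices in each square, so $m(J)\ge0$ by Lemma~\ref{lem:deficit}. We say that a frame $J$ \emph{approximates} $S\in\cC_n$ if the set $P:=I(S)\setminus J$ satisfies the following.
\begin{enumerate}
\item[(A1)] Every vertex of $P$ has at least $2d-1$ neighbors in $J$.
\item[(A2)] Every $2$-component of $P$ has size at most $\sqrt d$.
\end{enumerate}
We write $\cC_n(J)$ for the collection of cutsets in $\cC_n$ approximated by $J$.

The example to keep in mind is the top face in Section~\ref{sec:lower}. Near that face, the natural frame consists of the even vertices of height at most $1$ and the odd vertices of height at least $2$. Its edges are the pairs $\{(x,1),(x,2)\}$ with $x$ odd. The signs select one endpoint from each edge, and each marked site contributes one vertex to $P$.

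The first proposition says that each unit of deficit reduces our bound on the number of approximated cutsets by a factor of nearly two.

\begin{prop}\label{prop:counting}
For every frame $J$,
\[
|\cC_n(J)|\le1.9^{-m(J)}\Big(2\exp\big(12\eps+Cd^2\eps^2\big)\Big)^k.
\]
\end{prop}

The second says that the number of frames required grows at a smaller rate.

\begin{prop}\label{prop:frames}
There is a family $\cJ$ of frames such that $\cC_n=\bigcup_{J\in\cJ}\cC_n(J)$ and, for every $m\ge0$,
\[
|\{J\in\cJ:m(J)=m\}|\le n^2\cdot1.8^m\exp\big(kd^{-d/2}\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sum the bound of Proposition~\ref{prop:counting} over the family of Proposition~\ref{prop:frames}. The series $\sum_m(1.8/1.9)^m$ converges, and $d^{-d/2}\le\eps^2$.
\end{proof}

\section{Counting odd cutsets with a given frame}\label{sec:counting}

Here we prove Proposition~\ref{prop:counting}. We first count the cutsets for which $P=I(S)\setminus J$ is prescribed, and then sum over $P$. Fix a frame $J$. For a finite set $P\subset J^c$, let
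\[
\omega(P):=|N(P)\cap J|-|P|.
\]

\begin{lemma}\label{lem:given-P}
For any finite $P\subset J^c$, at most $2^{k-m(J)-\omega(P)}$ cutsets $S\in\cC_n$ satisfy $I(S)\setminus J=P$. If there is at least one, then
\begin{equation}\label{eq:edges}
|E(J)|\le k+|P|.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $I=I(S)$ satisfies $I\setminus J=P$. Since $I$ is independent, $J':=(J\setminus N(P))\cup P$ is a frame containing $I$, and $m(J')=m(J)+\omega(P)$. By maximality, $I$ contains every isolated vertex of $J'$ and exactly one endpoint of every edge of $J'$. So there are at most $2^{|E(J')|}$ possibilities for $I$, where $|E(J')|=|J'\setminus I|=k-m(J')$. Finally, the edges of $J$ are disjoint and each has an endpoint outside $I$, whence $|E(J)|\le|J\setminus I|=k-m(J)+|P|$.
\end{proof}

The connectivity of $S$ and $S^c$ restricts the positions of the components of $P$.

\begin{lemma}\label{lem:anchor}
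Let $S\in\cC_n$ and let $K$ be a $2$-component of $I(S)\setminus J$ of size at most $\sqrt d$. Then there are $p\in K$ and $q\in J$ with $\dist(p,q)=2$.
\end{lemma}

\begin{proof}
Being independent and $2$-connected, $K$ lies in one parity class. By Lemma~\ref{lem:mis}, the part of $I(S)$ in this class is $2$-connected and has at least $d>|K|$ elements. It therefore contains a vertex $q\notin K$ at distance two from $K$. As $K$ is a $2$-component of $I(S)\setminus J$, we have $q\in J$.
\end{proof}

Let $R_1$ be the set of vertices of $J^c$ with exactly $2d-1$ neighbors in $J$. Let $R_0$ be the set of vertices of $J^c$ which have all their neighbors in $J$ and are at distance exactly two from some vertex of $J$.

\begin{lemma}\label{lem:sites}
Each of $R_0$ and $R_1$ has size at most $2|E(J^c)|$.
\end{lemma}

\begin{proof}
Every vertex of $R_1$ is an endpoint of an edge in $E(J^c)$. Let $p\in R_0$ and let $q\in J$ be at distance two from $p$. The common neighbors of $p$ and $q$ lie in $J$, so there is only one of them. Thus $q=p+2s$ for a unit vector $s$, and $\{p+s,p+2s\}\in E(J)$. An edge arises in this way from at most two vertices $p$. Finally, $|E(J)|\le|E(J^c)|$ by Lemma~\ref{lem:deficit}.
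\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counting}]
Let $\cK$ be the family of $2$-connected sets $K\subset N_{2d-1}(J)\setminus J$ which have size at most $\sqrt d$ and meet $R_0\cup R_1$. If $S\in\cC_n(J)$, then all $2$-components of $I(S)\setminus J$ belong to $\cK$, by (A1), (A2) and Lemma~\ref{lem:anchor}. Give $K$ the weight $w(K):=e^{13\eps|K|}2^{-\omega(K)}$.

A singleton in $R_1$ has weight $4\eps e^{13\eps}$, and a singleton in $R_0$ has weight $2\eps e^{13\eps}$. If $K\in\cK$ has size $j$, then
\[
\omega(K)\ge j(2d-1)-2\binom j2-j=j(2d-1-j).
\]
In a graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^{j-1}$ connected sets of size $j$ (see~\cite[Chapter~45]{Bol}). Hence the members of $\cK$ of size at least two that contain a given vertex have total weight at most
\[
\sum_{2\le j\le\sqrt d}(Cd^2)^{j-1}2^{-j(2d-1-j)}\le Cd^2\eps^2,
\]
because each term is at most half of the previous one. By Lemma~\ref{lem:sites},
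\[
\sum_{K\in\cK}w(K)\le\beta|E(J^c)|,\qquad\text{where}\qquad\beta:=12\eps+Cd^2\eps^2\le13\eps.
\]

Let $P$ range over the possible values of $I(S)\setminus J$ for $S\in\cC_n(J)$. Distinct $2$-components have disjoint neighborhoods, so $\omega$ is additive over the $2$-components of $P$. Also, $e^{\beta(k+|P|-|E(J)|)}\ge1$ by~\eqref{eq:edges}. Lemma~\ref{lem:given-P} now gives
\begin{align*}
|\cC_n(J)|&\le2^{k-m(J)}e^{\beta(k-|E(J)|)}\sum_Pe^{\beta|P|}2^{-\omega(P)}\\
&\le2^{k-m(J)}e^{\beta(k-|E(J)|)}\prod_{K\in\cK}\big(1+w(K)\big)\le2^{k-m(J)}e^{\beta(k-|E(J)|+|E(J^c)|)}.
\end{align*}
By Lemma~\ref{lem:deficit}, the last expression equals $(2e^\beta)^k(2e^{-2d\beta})^{-m(J)}$, and $2e^{-2d\beta}\ge1.9$.
\end{proof}

\section{Constructing frames}\label{sec:frames}

We prove Proposition~\ref{prop:frames} in two steps, passing through a cruder kind of approximation. Let $M\ge0$ be an integer, let $S\in\cC_n$ and write $I=I(S)$. A tame set $U$ is an \emph{$M$-container} for $S$ if the following hold.
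\begin{enumerate}
\item[(C1)] $m(U)\ge-d^{2/3}M$.
\item[(C2)] Every frame containing $I\cap U$ has deficit at least $M$.
\item[(C3)] Every $2$-component of $I\setminus U$ has size at most $\sqrt d$, and every vertex of $I\setminus U$ has at least $2d-1$ neighbors in $U$ which lie on no $3$-path in $U$.
\end{enumerate}
The first step provides a small supply of containers.

\begin{lemma}\label{lem:containers}
There are families $\cU_0,\dots,\cU_k$ of tame sets with
\[
|\cU_M|\le n\cdot1.01^M\exp\big(kd^{-d/2}\big)
\]
such that every $S\in\cC_n$ has, for some $M$, an $M$-container in $\cU_M$.
\end{lemma}

The second step cuts a container down to frames.

\begin{lemma}\label{lem:refine}
For every tame set $U$ and integer $M\ge0$, there is a family of frames with the following properties. All its members have deficit at least $M$, and at most $1.7^m$ of them have any given deficit $m$. Every $S\in\cC_n$ for which $U$ is an $M$-container is approximated by one of them.
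\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:frames}]
Let $\cJ$ be the union of the families from Lemma~\ref{lem:refine} over $0\le M\le k$ and $U\in\cU_M$. Frames of deficit $m$ arise only from $M\le m$. Their number is therefore at most $(k+1)n\,(1.01\cdot1.7)^m\exp(kd^{-d/2})$.
\end{proof}

Sections~\ref{sec:prelim}--\ref{sec:containers} lead to the proof of Lemma~\ref{lem:containers}. Lemma~\ref{lem:refine} is proved in Section~\ref{sec:refine}.

\subsection{Preliminaries}\label{sec:prelim}

We need three known facts. The first is a consequence of Lov\'asz's theorem on fractional covers~\cite{Lov}, stated in this form in~\cite[Section~6.1]{FS}.

\begin{lemma}\label{lem:cover}
For any finite $X\subset\Z^d$ and $t\ge1$, some $D\subset X$ satisfies $N_t(X)\subset N(D)$ and $|D|\le\frac{1+\log2d}t|X|$.
\end{lemma}

The second is~\cite[Proposition~3.1]{FP}, which builds on Tim\'ar~\cite{Timar}.

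\begin{lemma}\label{lem:boundary}
If $S\subset\Z^d$ and its complement are connected, then so is the set of endpoints of the edges in $\partial S$.
\end{lemma}

The third is the usual count of connected sets, with several roots.

\begin{lemma}\label{lem:rooted}
Let $R$ be a finite set of vertices in a graph of maximum degree at most $\Delta\ge1$, and let $s\ge0$. There are at most $(e\Delta)^s$ sets $T\supset R$ of size at most $s$ all of whose connected components meet $R$.
\end{lemma}

\begin{proof}
A breadth-first search of $T$ from $R$ makes at most $\Delta s$ membership queries. At most $s$ of the answers are positive, and their positions determine $T$.
\end{proof}

\subsection{Smoothing a frame}

Let $J$ be a frame. A vertex of $J^c$ is \emph{exposed} if it has at least $d/5$ neighbors in $J^c$. We denote the set of exposed vertices by $W=W(J)$.

\begin{lemma}\label{lem:exposed}
We have $|W|\le Cm(J)$, and every $3$-path in $J^c$ meets $W$.
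\end{lemma}

\begin{proof}
An exposed vertex, together with two of its neighbors in $J^c$ in orthogonal directions, spans a square having at most one vertex in $J$. So there are at least $cd^2|W|$ such squares. All terms of the sum in Lemma~\ref{lem:deficit} are non-negative, and the first claim follows.

Suppose that a $3$-path $\pi\subset J^c$ avoids $W$. Then fewer than $3d/5$ unit vectors $s$ satisfy $\pi+s\not\subset J$. Hence $J$ contains a translate of $\pi$, which is impossible.
\end{proof}

A set $V$ is \emph{smooth} at a vertex $v$ if at most $d/5$ neighbors of $v$ lie in the same part of the partition $\{V,V^c\}$ as $v$. A frame fails to be smooth only at exposed vertices, but listing these would cost about $|W|\log d$ bits, which is too much. The next lemma shows that, after some exposed vertices are filled in, the remaining failures are dominated by a much smaller set.

\begin{lemma}\label{lem:smoothing}
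There are sets $H\subset W$ and $D\subset W^+$ such that $|D|\le C|W|d^{-1/2}\log d$ and $J\cup H$ is smooth at every vertex outside $D^+$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of $J^c$ with at least $\sqrt d$ neighbors in $J^c$, so that $W\subset X$. By Lemma~\ref{lem:exposed}, a vertex of $X\setminus W$ has at most one neighbor in $J^c\setminus W$, and hence at least $\sqrt d-1$ neighbors in $W$. Thus $X\subset W^+$ and, by counting edges, $|X|\le C\sqrt d\,|W|$. Lemma~\ref{lem:cover} gives $D_1\subset X$ with
\[
N_{d/10}(X)\subset N(D_1)\qquad\text{and}\qquad|D_1|\le C|W|d^{-1/2}\log d.
\]

Set $H:=W\setminus N_{d/10}(X)$. We claim that each $w\in H$ has at most $2\sqrt d$ neighbors in $J$. Let $a$ be the number of unit vectors $s$ with $w+s\in J^c\setminus X$, and let $b$ be the number of unit vectors $s'$ with $w+s'\in J$. Note that $a\ge d/10$. Among the $ab$ pairs $(s,s')$, consider those with $w+s+s'\notin J$. There are at least $b(a-1)$ of them because $J$ is a frame, and at most $a\sqrt d$ by the definition of $X$. So $b\le2\sqrt d$, as claimed. It follows that $D_2:=J\cap N_{d/10}(H)$ has size at most $20|W|/\sqrt d$.

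Let $D:=D_1\cup D_2$ and $v\notin D^+$. If $v\in J$, then $v$ has at most $1+d/10$ neighbors in $J\cup H$, as $v\notin D_2$. If $v\in H$, then $v$ has at most $2\sqrt d+d/10$ neighbors in $J\cup H$, as $H\subset X$. If $v\notin J\cup H$, then $v$ is not exposed, as $W\setminus H\subset N(D_1)$. In each case $J\cup H$ is smooth at $v$.
\end{proof}

A set which is smooth away from a known region carries very little information outside that region.

\begin{lemma}\label{lem:decoding}
Let $Z\subset\Z^d$ be finite. As $V$ ranges over the tame sets that are smooth at every vertex outside $Z$, the set $V\setminus Z$ takes at most $\exp(C|Z|d^{-1}\log^2d)$ values.
\end{lemma}

\begin{proof}
We work with the finite set $T:=V\sd\Odd$. Smoothness at $v$ means that at most $d/5$ edges of $\partial T$ contain $v$. Let $Z':=N_{d/2}(Z)\setminus Z$, and note that $|Z'|\le4|Z|$.

We first show that $T\cap Z'$ determines $T\setminus Z$. Suppose that two such sets $T$ and $T'$ differ outside $Z$, and choose $v\in(T\sd T')\setminus Z$ with the smallest sum of coordinates. By smoothness, at least $d-2d/5$ of the vertices $v-e_1,\dots,v-e_d$ belong to $T\sd T'$. By the choice of $v$, these all lie in $Z$. Thus $v\in Z'$, and the two sets differ on $Z'$.

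Now fix $T$. Let $Y$ contain each vertex of $Z$ independently with probability $p:=C_0(\log d)/d$, where $C_0$ is a large constant. Let $Y'$ be the set of $v\in Z'$ for which $\mathbf 1_T(v)$ is not the value taken by $\mathbf 1_T$ on a strict majority of $N(v)\cap Y$. Each $v\in Z'$ has at least $3d/10$ neighbors in $Z$ that agree with it and at most $d/5$ that disagree. By Chernoff's bound, with probability at least $1-1/d$, the set $Y$ contains more than $pd/4$ of the former and fewer than $pd/4$ of the latter. So the expectation of $|Y|+|Y'|$ is at most $2p|Z|$, and we fix an outcome satisfying this bound.

The set $Y\cup Y'\subset Z\cup Z'$ and its intersection with $T$ determine $T\cap Z'$. The number of possibilities for this pair of sets is at most $(5e/p)^{2p|Z|}$.
\end{proof}

\subsection{Optimal frames}\label{sec:optimal}

Fix $S\in\cC_n$. Write $I:=I(S)$, and let $\Sigma$ be the set of endpoints of the edges in $\partial S$. Set $\kappa:=\lfloor d/100\rfloor$, and choose a frame $J$ minimizing the non-negative integer
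\begin{equation}\label{eq:cost}
m(J)+\kappa|I\setminus J|.
\end{equation}
Put $P:=I\setminus J$ and $W:=W(J)$. Since $I$ is itself a frame,
\begin{equation}\label{eq:cost-bound}
m(J)+\kappa|P|\le k.
\end{equation}
The penalty $\kappa$ is small enough that it is cheaper to leave an isolated defect out of the frame than to accommodate it. Consequently, exposed vertices occur only in large groups.

\begin{lemma}\label{lem:density}
For every $w\in W$, we have $|W\cap B(w,6)|\ge cd^2$.
\end{lemma}

\begin{proof}
Call a vertex a \emph{hub} if it has at least $d/20$ neighbors in $W$. We first observe that
\begin{equation}\label{eq:hub}
\text{a $3$-path with one vertex in $W$ and two vertices in $J$ contains a hub.}
\end{equation}
Indeed, if $\pi$ is such a path, then $\pi+s\subset J^c$ for at least $d/5-2$ unit vectors $s$. Each of these translates meets $W$ by Lemma~\ref{lem:exposed}, and $(d/5-2)/3\ge d/20$.

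By the optimality of $J$, the set $J\cup\{w\}$ is not a frame. So~\eqref{eq:hub} gives a hub $z\in B(w,2)$. Let $A$ be the set of hubs in $B(z,3)\setminus\{z\}$. If $|A|\ge d/1000$, take $h:=\lceil d/1000\rceil$ of these hubs. Together they have at least $hd/20-2\binom h2\ge cd^2$ neighbors in $W$, all in $B(w,6)$, and we are done.

Suppose that $|A|<d/1000$. We shall improve $J$ by exchanging $z$ for many of its neighbors. Let $J_0:=J\setminus\{z\}$, and let $A'$ consist of $A$ and of the vertices of $J_0$ adjacent to $A\cap J$. Then $z\notin A'$ and $|A'|\le2|A|$. Since $|x^+\cap N(z)|\le2$ for every $x\ne z$, the set
\[
Y:=(N(z)\cap W)\setminus(A')^+
\]
has size at least $d/20-4d/1000\ge d/25$.

For each $y\in Y$, the set $J_0\cup\{y\}$ is a frame. Otherwise it contains a $3$-path through $y$. By~\eqref{eq:hub} this path contains a hub $x$, necessarily in $A$. Either $y\in x^+$, or the middle vertex of the path is a neighbor of $y$ belonging to $A'$. Both cases contradict $y\notin(A')^+$.

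Thus each $y\in Y$ has at most one neighbor in $J_0$, and such a neighbor is isolated in $J_0$. Moreover, $Y$ is independent, and each vertex of $J_0$ has at most two neighbors in $Y$. We can therefore choose $Y'\subset Y$ with $|Y'|\ge d/50$ so that no two vertices of $Y'$ have a common neighbor in $J_0$. Then $J_0\cup Y'$ is a frame. Replacing $J$ by it changes~\eqref{eq:cost} by at most $1-d/50+\kappa<0$, a contradiction.
\end{proof}

On the other hand, $\kappa$ is large enough to keep $J$ from deviating from $I$ far from the boundary.

\begin{lemma}\label{lem:near}
Every vertex of $W\cup P$ is within distance $d^2+1$ of $\Sigma$.
\end{lemma}

\begin{proof}
An edge of $E(J^c)$ either belongs to $E(I^c)=\partial S$ or meets $P$. Hence $W\subset\Sigma\cup P^+$, and it suffices to rule out the existence of $p\in P$ with $\dist(p,\Sigma)>d^2$.

Given such a $p$, let $T_r:=P\cap B(p,r)$. Fix $0\le r\le d^2-2$ and put $Y:=N(T_r)\cap J$, which is disjoint from $I$. Comparing $J$ with the frame $(J\setminus Y)\cup T_r$, we find that $|Y|\ge(\kappa+1)|T_r|$. A vertex of $Y$ lies outside $I\cup\Sigma$, so all its neighbors are in $I$, and at least $2d-1$ of them are in $T_{r+2}$. Thus $|T_{r+2}|\ge\frac{2d-1}{2d}|Y|\ge2|T_r|$. Iterating gives $2^{d^2/2-1}\le|B(p,d^2)|\le(3d^2)^d$, which is false for large $d$.
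\end{proof}

\subsection{Constructing containers}\label{sec:containers}

We keep the notation of Section~\ref{sec:optimal}. A \emph{cluster} is a $6$-component of $W\cup P$. It is \emph{small} if its size is at most $\sqrt d$, and \emph{large} otherwise. By Lemma~\ref{lem:density}, small clusters are disjoint from $W$. Let $P_0\subset P$ be the union of the small clusters, and let $P_1:=P\setminus P_0$. Then $F:=W\cup P_1$ is the union of the large clusters. Take $H$ and $D$ from Lemma~\ref{lem:smoothing}, and define
\[
M:=m(J)+\kappa|P_1|\qquad\text{and}\qquad U:=J\cup H\cup D^+\cup P_1.
\]
We fix one such choice for each $S\in\cC_n$. By~\eqref{eq:cost-bound}, $0\le M\le k$. By Lemmas~\ref{lem:exposed} and~\ref{lem:smoothing},
\begin{equation}\label{eq:sizes}
|W|\le CM,\qquad|P_1|\le CM/d,\qquad|D|\le CMd^{-1/2}\log d.
\end{equation}

\begin{lemma}\label{lem:is-container}
The set $U$ is an $M$-container for $S$.
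\end{lemma}

\begin{proof}
By~\eqref{eq:sizes}, $|U\setminus J|\le CM\sqrt d\log d\le d^{2/3}M$. Since $m(J)\ge0$, this gives (C1).

Every vertex of $U\setminus J$ is within distance $2$ of $F$, and hence at distance at least $5$ from $P_0$. In particular, $I\setminus U=P_0$. If a frame $J'$ contains $I\cap U$, then $I\setminus J'\subset P_0$. The optimality of $J$ then gives $m(J')+\kappa|P_0|\ge m(J)+\kappa|P|$, which is (C2).

Each $2$-component of $P_0$ lies in a small cluster. If $p\in P_0$, then $p^+$ avoids $W$, so $p$ has at least $2d-1$ neighbors in $J$ by Lemma~\ref{lem:exposed}. A $3$-path in $U$ through one of these neighbors would contain a vertex of $U\setminus J$ within distance $3$ of $p$. There is no such vertex, and (C3) follows.
\end{proof}

It remains to count these containers. The difficulty is to locate the large clusters, which may be far apart on a boundary that is not known in advance. We use a coarse net of $\Sigma$. Each of its points costs $Cd\log d$ bits, and is paid for either by a large cluster or by a huge flat piece of the frame. For $T\subset\Z^d$, define
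\[
\nu(T):=|T\cap W|+d\,|T\cap P_1|,
\]
so that $\nu(\Z^d)\le CM$ by~\eqref{eq:sizes}. Also let $\Gamma:=E(J)\cup E(J^c)$. By Lemma~\ref{lem:deficit}, \eqref{eq:edges} and~\eqref{eq:cost-bound},
\begin{equation}\label{eq:Gamma}
|\Gamma|=2|E(J)|+2d\cdot m(J)\le2k+2|P|+2d\cdot m(J)\le2n.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
The following hold.
\begin{enumerate}
\item[(a)] If $x$ belongs to a large cluster $K$, then $\nu(K\cap B(x,d))\ge cd^{3/2}$.
\item[(b)] If $x\in\Sigma$ and $B(x,2d^2)$ avoids $F$, then $B(x,d^2)$ contains at least $d^{d-1}$ edges of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $K$ is $6$-connected and large, it has at least $\sqrt d$ vertices within distance $6\sqrt d$ of $x$. If all of them are in $P_1$, we are done. Otherwise one of them is in $W$, and Lemma~\ref{lem:density} applies.

(b) We first find one edge of $\Gamma$ in $B(x,d)$. The vertex $x$ lies on an edge of $E(I^c)$. If this edge is not in $E(J^c)$, it has an endpoint $y\in J\setminus I$, and $y$ has a neighbor $p\in I$ by maximality. If $p\in J$, then $\{y,p\}\in\Gamma$. Otherwise $p\in P_0$. In this case, Lemma~\ref{lem:anchor} gives a path of length two that starts in the $2$-component of $p$ in $P$, hence outside $J$, and ends in $J$. One of its two edges belongs to $\Gamma$, and it lies in $B(x,2\sqrt d+4)\subset B(x,d)$.

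Next, let $f\in\Gamma$ be contained in $B(x,d^2)$, and let $s$ be a unit vector orthogonal to $f$. For each endpoint $u$ of $f$, the $3$-path $f\cup\{u+s\}$ avoids $W$. It is thus contained neither in $J$ nor, by Lemma~\ref{lem:exposed}, in $J^c$. So both endpoints of $f+s$ lie in the part of $\{J,J^c\}$ that does not contain $f$, and $f+s\in\Gamma$.

Starting from the edge found in $B(x,d)$, translate it by between $0$ and $d-1$ steps along each of the $d-1$ orthogonal axes. These $d^{d-1}$ translates lie in $B(x,d^2)$, and by induction they all belong to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
Let $\cU_M$ consist of the sets $U$ constructed from the cutsets $S\in\cC_n$ with the given value of $M$. By Lemma~\ref{lem:is-container}, we need only bound $|\cU_M|$. We specify in turn a set of roots, the pair $(D,P_1)$, and $U$.

Let $W_0$ be a maximal subset of $W$ with mutual distances greater than $12$. By Lemma~\ref{lem:density}, $|W_0|\le CM/d^2$. Put $F_0:=W_0\cup P_1\cup D$. Then $F_0\subset F^+$, every vertex of $F$ is within distance $12$ of $F_0$, and
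\begin{equation}\label{eq:F0}
|F_0|\le CMd^{-1/2}\log d.
\end{equation}
For each large cluster, the vertices of $F_0$ within distance $12$ of it lie in a single $30$-component of $F_0$, and every $30$-component arises in this way. Let $R$ contain one vertex from each $30$-component of $F_0$. Then $|R|$ is at most the number of large clusters, which is at most $CMd^{-3/2}$ by Lemma~\ref{lem:dichotomy}(a).

\smallskip\noindent\textbf{The roots.}
Let $i\ge0$ be minimal with $(i+1)e_1\notin S$, so that $x_0:=ie_1\in\Sigma$. Each of the lines $je_1+\Z e_2$ with $0\le j\le i$ contains an edge of $\partial S$, so $i<n$. Let $\Sigma_0$ be a maximal subset of $\Sigma$ which contains $x_0$ and has mutual distances greater than $6d^2$. The balls of radius $3d^2$ around its points are disjoint. By Lemma~\ref{lem:dichotomy}, each of them has $\nu$-measure at least $cd^{3/2}$ or contains at least $d^{d-1}$ edges of $\Gamma$. Using~\eqref{eq:Gamma}, we obtain
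\[
|\Sigma_0\cup R|\le s:=2nd^{1-d}+CMd^{-3/2}.
\]
By Lemma~\ref{lem:boundary}, $\Sigma_0$ is $(12d^2+1)$-connected. By Lemma~\ref{lem:near}, every vertex of $R$ is within distance $7d^2+2$ of $\Sigma_0$. Hence $\Sigma_0\cup R$ is $13d^2$-connected. A ball of radius $13d^2$ has at most $d^{3d}$ vertices. We choose $x_0$, then $\Sigma_0\cup R$ by Lemma~\ref{lem:rooted}, and then its subset $R$. This bounds the number of possibilities for $R$ by
\[
n\,(2ed^{3d})^s\le n\exp\big(kd^{-d/2}+CMd^{-1/2}\log d\big).
\]

\smallskip\noindent\textbf{The pair $(D,P_1)$.}
Given $R$, we choose $F_0$ by Lemma~\ref{lem:rooted} with $\Delta=(2d+1)^{30}$, and then its subsets $D$ and $P_1$. By~\eqref{eq:F0}, there are at most $\exp(CMd^{-1/2}\log^2d)$ possibilities.

\smallskip\noindent\textbf{The container.}
Given $D$ and $P_1$, the set $U$ is determined by $(J\cup H)\setminus D^+$. The tame set $J\cup H$ is smooth outside $D^+$, and $|D^+|\le CM\sqrt d\log d$. By Lemma~\ref{lem:decoding}, there are at most $\exp(CMd^{-1/2}\log^3d)$ possibilities.

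\smallskip
Multiplying the three bounds proves the lemma, since $Cd^{-1/2}\log^3d\le\log1.01$ for large $d$.
\end{proof}

\subsection{From containers to frames}\label{sec:refine}

We finish by branching on vertices of degree at least two. Isolated edges are never resolved, and for this reason the branching rate is the golden ratio $\varphi$ rather than $2$.

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Fix an enumeration of $\Z^d$. Let $S\in\cC_n$ be a cutset for which $U$ is an $M$-container, and write $I=I(S)$. Starting from $U$, repeat the following step until the current set is a frame. Take the first vertex $v$ of maximum degree in the subgraph induced by the current set, and ask whether $v\in I$. If the answer is yes, delete the neighbors of $v$. If it is no, delete $v$.

Each step destroys an edge and $E(U)$ is finite, so the procedure ends with a frame $J\subset U$. No vertex of $I$ is deleted. Hence $I\setminus J=I\setminus U$, and $m(J)\ge M$ by (C2). Every deleted vertex lies on a $3$-path in $U$, so (C3) shows that $J$ approximates $S$.

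We take the family of all frames obtained in this way, and count those with a given deficit $m\ge M$. A run of the procedure is determined by its sequence of answers. By (C1), a run ending with deficit $m$ deletes $m-m(U)\le N:=2d^{2/3}m$ vertices. We divide it into two phases.

The first phase lasts while the maximum degree exceeds $d/10$. It has at most $N$ steps, of which at most $10N/d$ receive the answer yes. The positions of these steps determine the set $V$ left at the end of the phase. So the number of possibilities for $V$ is at most
\[
(ed/10)^{10N/d}\le\exp\big(Cmd^{-1/3}\log d\big)\le1.01^m.
\]

Fix such a $V$. The second phase deletes exactly $N':=|V\setminus J|=m-m(V)$ vertices. We claim that $N'\le1.02m$. A square $Q$ contains at least $|V\cap Q|-2$ of the $3$-paths in $V$, and a $3$-path lies in at most one square. By Lemma~\ref{lem:deficit}, $V$ therefore contains at least $-2d(d-1)m(V)$ distinct $3$-paths. Each of them meets $V\setminus J$. As $V$ has maximum degree at most $d/10$, each vertex lies on at most $\frac32(d/10)^2$ of them. Thus
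\[
N'-m=-m(V)\le\frac{\frac32(d/10)^2}{2d(d-1)}\,N'\le\frac{N'}{100},
\]
which proves the claim.

Now run the procedure from $V$ with independent random answers, where no has probability $\varphi^{-1}$ and yes has probability $\varphi^{-2}$. A no deletes one vertex and a yes deletes at least two. So every complete run that deletes $N'$ vertices has probability at least $\varphi^{-N'}$, and there are at most $\varphi^{N'}$ such runs. Altogether, the number of frames of deficit $m$ is at most $(1.01\,\varphi^{1.02})^m\le1.7^m$.
\end{proof}

\end{document}
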